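\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\bg}{\mathbf g}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\title{\sf\bfseries Stability against Large Subhorizon Perturbations\\
in a Scale Invariant Model of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract:}
We study the scale invariant model of gravity with one non-minimally coupled
real scalar field, in which the symmetry is broken by a de Sitter solution.
This solution is known to be stable against small perturbations. We prove that
it also survives perturbations whose energy density exceeds the vacuum energy
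by an arbitrarily large factor, provided they are periodic with a period $\ell$
far enough inside the Hubble radius $1/H_0$. We use the full nonlinear
equations and assume no continuous symmetry. A perturbation of amplitude
$H_0\ell$ carries about as much energy as the vacuum. We show that there is a
$\kappa>0$ such that, for small $H_0\ell$, all expanding data of amplitude up
to $(H_0\ell)^{1-\kappa}$ in a Sobolev norm lead to a future complete
space-time which approaches de Sitter space. We also obtain a sharp bound on
the change in the gravitational constant.}

\section{Introduction}

The idea that the fundamental laws contain no mass scale is an old one
\cite{Dirac}. In such a theory the gravitational constant and the cosmological
constant must be properties of the solution and not of the action. They can be
generated by a classical cosmological background \cite{Cooper,JM,Finelli}, a
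mechanism which Jain and Mitra have called cosmological symmetry breaking.
The simplest model is
\begin{equation}
\int d^4x\sqrt{-\hat\bg}\left[\frac{\beta}{8}\chi^2 R(\hat\bg)
-\frac12\hat\bg^{\mu\nu}\pa_\mu\chi\pa_\nu\chi-\frac{\lambda}{4}\chi^4\right],
\qquad \beta,\lambda>0 .
\end{equation}
We use the signature $(-,+,+,+)$. For each constant $\chi_0>0$ there is a
solution with $\chi=\chi_0$ and a flat de Sitter metric, whose Hubble parameter
is given by $H_0^2=\lambda\chi_0^2/3\beta$. In terms of the usual Einstein
frame variables,
\begin{equation}
\bg=(\chi/\chi_0)^2\,\hat\bg,\qquad
\phi=\sqrt{6+4/\beta}\;\ln(\chi/\chi_0),
\label{frame}
\end{equation}
the equations of motion become
\begin{equation}
{\rm Ric}(\bg)=3H_0^2\,\bg+d\phi\otimes d\phi,\qquad \Box_\bg\phi=0 .
\label{eom}
\end{equation}

The mechanism is useful only if this solution is reached from a wide range of
initial conditions. Jain, Karmakar, Mitra, Panda and Singh \cite{JKMPS} showed
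that it is stable at linear order against scalar, vector and tensor
perturbations (see also \cite{Faraoni}). More follows from the literature on
Eq.~\eqref{eom}. Homogeneous solutions are treated in \cite{Wald,Finelli}.
Following the work of Friedrich \cite{Friedrich} and Ringstr\"om
\cite{Ringstrom}, Fournodavlos \cite{Fournodavlos} proved that the flat FRW
solutions of Eq.~\eqref{eom} on the three-torus are nonlinearly stable against
sufficiently small perturbations. This is the result closest to ours. Large
perturbations have been treated when there are at least two Killing vectors
\cite{AR,Radermacher,CHSV}. For collisionless matter, Ref.~\cite{AR} also
covers sufficiently small neighborhoods of such solutions. Mondal
\cite{Mondal} allows vacuum data without symmetry whose highest derivatives
are large, but the shear itself is small.

None of these results covers a general superposition of waves which dominates
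the energy density. Numerical studies of inflation in a periodic box
\cite{East,Clough,Corman} indicate that such waves redshift away, although
they may also form black holes. Kleban and Senatore \cite{KS} showed that a
toroidal universe cannot recollapse everywhere, which excludes neither
singularities nor lasting inhomogeneity. The high frequency solutions without
symmetry reviewed in \cite{HL} are local in time.

In this paper we solve this problem for periodic perturbations well inside the
horizon. A wave of period $\ell$ and dimensionless amplitude $\ep$ has an
energy density of order $(\ep/H_0\ell)^2$ in units of the vacuum energy. It
oscillates up to $1/H_0\ell$ times before it freezes, and in each oscillation
the nonlinear terms may change it by a fraction $\ep$. A direct energy estimate
therefore fails at $\ep\sim H_0\ell$, just where the waves begin to dominate.
We go beyond this by a power, to $\ep=(H_0\ell)^{1-\kappa}$. The initial
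expansion may then be driven by any mixture of gravitational waves, scalar
waves, shear and scalar kinetic energy. We find that no singularity forms and
that every observer ends up in a symmetry breaking de Sitter state. The precise
statement is given at the end of Section~\ref{late}. To our knowledge it is new
even for $\phi=0$, that is, for Einstein gravity with a cosmological constant.

The proof has two ingredients. The homogeneous modes change the waves by a
large factor, but a monotonicity argument of the type used in \cite{Wald,KS}
limits this factor to a power of $\ep/H_0\ell$. The interaction of three waves
averages out in time. The absence of resonant three wave interactions is
familiar from the theory of gravitational wave turbulence \cite{GN}. We derive
it from helicity conservation and turn it into an estimate by the method of
normal forms \cite{Shatah}, applied to the energy as in \cite{HITW,IP}.

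From now on we choose units in which $\ell=1$, so that $H_0$ is a small
number. Primes denote derivatives with respect to the conformal time $\eta$
defined below.

\section{Perturbations}

Let space be the torus $\mathbb R^3/\mathbb Z^3$, and let $\|\cdot\|_s$ be the
Sobolev norm with $s$ derivatives in $L^2$. Let $g_0$ and $k_0$ be the metric
and the second fundamental form of the initial slice in the Einstein frame,
with $k_0$ positive for expansion. Let $\phi_0$ and $\pi_0$ be the value and
the future normal derivative of $\phi$. We assume that the data are smooth,
solve the constraints and satisfy
\begin{equation}
\|g_0-\delta\|_{10}+\|\phi_0\|_{10}+\|k_0\|_9+\|\pi_0\|_9\le
\ep\equiv H_0^{1-\kappa},\qquad \int\tr k_0\,dx\ge0 .
\label{data}
\end{equation}
The second condition only selects the direction of time. We set
$M=\ep/H_0=H_0^{-\kappa}$, and we denote absolute constants by $C$.

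There are many such data in which the waves dominate. Take any smooth function
$f$ and any transverse traceless tensor $\tau$ on the flat torus, and put
$g_0=\psi^4\delta$, $k_0=Hg_0+s\psi^{-2}\tau$, $\phi_0=sf$, $\pi_0=0$, with
$H$ and $s$ constant. The constraints reduce to
\[
-8\pa_i\pa_i\psi+6(H^2-H_0^2)\psi^5=s^2(|\tau|^2\psi^{-7}+|\pa f|^2\psi).
\]
For small $s$ the implicit function theorem solves this for $\psi$ and
$H^2-H_0^2$, with $\int\psi\,dx=1$. Here $\psi-1$ is of order $s^2$, and
$6(H^2-H_0^2)=s^2\int(|\tau|^2+|\pa f|^2)dx$ up to terms of order $s^4$. If
$s$ is a small fixed multiple of $\ep$, then Eq.~\eqref{data} holds for small
$H_0$, while $H^2/H_0^2$ grows like $M^2$.

We use slices of constant mean curvature $3H(\eta)$ with harmonic spatial
coordinates, as in \cite{AM}, and write
\begin{equation}
\bg=a^2(\eta)\left[-N^2d\eta^2+g_{ij}(dx^i+X^id\eta)(dx^j+X^jd\eta)\right],
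\qquad g^{jk}\Gamma^i_{jk}=0 .
\label{metric}
\end{equation}
The symbols $\Gamma,\nabla,\Delta,R_{ij},R$ refer to $g$. We write
$\langle f\rangle$ for the average in the volume element of $g$, and
$\bar f=\int f\,dx$. The remaining freedom is fixed by
\[
a(0)=1,\qquad \cH\equiv a'/a=aH,\qquad \langle N\rangle=1,\qquad \bar X=0 .
\]
The second fundamental form is $a^2Hg+a\Sigma$, with $\Sigma$ traceless, and
the normal derivative of $\phi$ is $\Pi/a$. We define
\[
n=N-1,\quad W=a^2(H^2-H_0^2),\quad S=|\Sigma|_g^2+\Pi^2,\quad
K=\langle NS\rangle,\quad \cD=\pa_\eta-\mathcal L_X .
\]
The $3+1$ form of Eq.~\eqref{eom} is then
\begin{gather}
6W=S+|\nabla\phi|^2-R,\qquad \nabla^j\Sigma_{ij}=\Pi\,\pa_i\phi,
\label{constraints}\\
\cD g=2N\Sigma+2\cH ng,\qquad \cD\phi=N\Pi,\label{ev1}\\
\cD\Sigma^i_j=-(3N-1)\cH\Sigma^i_j+\nabla^i\nabla_jN
-N(R^i_j-\nabla^i\phi\nabla_j\phi)-(3NW+aH')\delta^i_j,\label{ev2}\\
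\cD\Pi=-(3N-1)\cH\Pi+\nabla^i(N\nabla_i\phi).\label{ev3}
\end{gather}
The total volume of $g$ is constant. The trace of Eq.~\eqref{ev2} is
$3aH'=\Delta N-(S+3W)N$, and its average is $aH'=-W-K/3$. Hence
\begin{equation}
\Delta n-3Wn=NS-K,\qquad W'=-\tfrac23\cH K .
\label{lapse}
\end{equation}
The three-torus admits no metric of positive scalar curvature \cite{SY}. The
first constraint therefore gives $W\ge0$, or $|H|\ge H_0$, on every slice of
constant mean curvature.

We first check that this gauge can be reached. By the standard local theory
\cite{CBG,HKM}, the data have a smooth maximal globally hyperbolic development.
In wave coordinates, with unit lapse and zero shift initially, it contains the
region $|t|\le1$. There $(\bg,\phi)$ is within $C\ep$ of Minkowski space with
$\phi=0$ in the $C^8$ norm. In Minkowski space the linearized mean curvature of
a graph $t=f(x)$ is $\pa_i\pa_if$, which is invertible modulo constants. The
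implicit function theorem thus gives a smooth graph of constant mean curvature
$3H$, with $\bar f=0$ and $\|f\|_5\le C\ep$. On this graph
$|3H-\tr k_0-\pa_i\pa_if|\le C\ep^2$, so that integration gives
$H\ge-C\ep^2$. Since $|H|\ge H_0\gg\ep^2$, we have $H\ge H_0$. We take this
slice as $\eta=0$. Solving $\Delta(x^i+w^i)=0$ gives harmonic coordinates with
$\|w\|_5\le C\ep$, and in these
\begin{equation}
H+\|g-\delta\|_4+\|\phi\|_4+\|\Sigma\|_3+\|\Pi\|_3\le C\ep
\qquad\text{at }\eta=0 .
\label{start}
\end{equation}

The gauge also extends to a neighborhood of any such slice. A normal
displacement $f$ changes the mean curvature by $a^{-2}(\Delta-S-3W)f$. The map
$(f,c)\mapsto((\Delta-S-3W)f-c,\langle f\rangle)$, with $c$ constant, has
index zero. It is injective because $S+3W\ge0$. So the slice belongs to a
smooth family of slices of constant mean curvature. This family is a foliation
as long as $N>0$, which Eq.~\eqref{nbound} below guarantees. The harmonic
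coordinates extend smoothly to nearby slices. By continuity $H\ge H_0$
throughout.

We now have $\cH^2=W+a^2H_0^2$ and $d\eta=da/(a\cH)$, and $W$ is
nonincreasing. For $\eta_1<\eta_2$ this gives
\begin{equation}
0\le W\le C\ep^2,\qquad \int\cH K\,d\eta\le C\ep^2,\qquad
\eta_2-\eta_1\le\frac{1}{H_0\,a(\eta_1)} .
\label{basic}
\end{equation}
In particular the total conformal time is at most $M/\ep$. It also gives the
estimate on which the proof rests,
\begin{equation}
\int\sqrt W\,d\eta\le\int_1^\infty
\frac{\sqrt{W(0)}}{\sqrt{W(0)+a^2H_0^2}}\,\frac{da}{a}
=\arsinh\frac{\sqrt{W(0)}}{H_0}\le\ln M+C .
\label{log}
\end{equation}

We split off the homogeneous part of the metric and collect the variables,
\[
\gamma=\bar g,\qquad h=g-\gamma,\qquad u=(h/2,\phi),\qquad
v=(\Sigma_{ij},\Pi),\qquad U=(v,\pa u),\qquad J=\cH\|v\|_3^2 .
\]
The flat metric $\gamma(\eta)$ need not stay close to $\delta$. We work on a
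time interval on which
\begin{equation}
M^{-6}\delta\le\gamma\le M^6\delta,\qquad
\|U\|_3^2+\int_0^\eta J\,d\eta\le M^A\ep^2 ,
\label{boot}
\end{equation}
where $A$ is an absolute constant fixed in Section~\ref{global}. We shall show
that these bounds improve themselves.

We write $O(y)$ for a quantity bounded by $M^Cy$, and $O_s(y)$ for one whose
norm $\|\cdot\|_s$ is so bounded. These exponents may depend on $A$ but not on
$\kappa$ or $H_0$. Only finitely many of them occur. We choose $\kappa<1/4$ so
small that $M^C\le\ep^{-1/10}$ for all of them, and then take $H_0$ small, so
that $M$ is large. The constants in the elliptic estimates for
$\gamma^{kl}\pa_k\pa_l$ are $O(1)$, as one sees from Fourier series. Below,
$\tr$, $\dv$ and pointwise norms refer to $\gamma$.

\subsection{Scalar modes:}

We begin with the scalar modes of the metric. In harmonic coordinates,
\[
\Delta=g^{kl}\pa_k\pa_l\ \text{ on functions},\qquad
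R_{ij}=-\tfrac12g^{kl}\pa_k\pa_lg_{ij}+\text{terms quadratic in }\pa g .
\]
Since $h=O_4(\ep)$, the lapse equation \eqref{lapse} is a small perturbation of
a Poisson equation with constant coefficients. Together with
$\langle n\rangle=0$ it gives
\begin{equation}
n=O_5(\|v\|_3^2),\qquad\text{so that}\qquad n=O_5(\ep^2),\quad \cH n=O_5(J).
\label{nbound}
\end{equation}
The first constraint gives $R=O_3(\ep^2)$, and so
$\gamma^{kl}\pa_k\pa_l\tr h=O_2(\ep^2)$. Using $\bar h=0$ and
$g^{ij}\Sigma_{ij}=0$ we obtain
\begin{equation}
\tr h=O_4(\ep^2),\qquad \tr\Sigma=O_3(\ep^2).
\label{trace}
\end{equation}

\subsection{Vector modes:}

We differentiate the gauge condition $\pa_j(\sqrt g\,g^{ij})=0$ in time and use
Eq.~\eqref{ev1} and the momentum constraint. This gives
\[
g^{kl}\pa_k\pa_lX^i=2N\Gamma^i_{jk}\Sigma^{jk}-2N\Pi\nabla^i\phi
-2\Sigma^{ij}\pa_jN+\cH\nabla^iN .
\]
Hence
\begin{equation}
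X=O_5(\ep^2+J),\qquad g'=2\Sigma+O_3(\ep^2+J).
\label{Xbound}
\end{equation}
The gauge condition itself reads $\dv h=\frac12d\tr h+O_3(\ep^2)$. With
Eq.~\eqref{trace} and the momentum constraint we find
\begin{equation}
\dv h=O_3(\ep^2),\qquad \dv\Sigma=O_2(\ep^2).
\label{div}
\end{equation}

For a unit covector $\omega$, let $P_\omega$ be the orthogonal projection onto
tensors which are traceless and transverse to $\omega$. We let it act as the
identity on the scalar components of $u$ and $v$. Let $P$ remove the mean and
act as $P_{\xi/|\xi|}$ on the mode $e^{i\xi\cdot x}$. For a symmetric tensor
$Y$ we have $|Y-P_\omega Y|\le C(|\tr Y|+|Y\omega|)$. Eqs.~\eqref{trace} and
\eqref{div} therefore imply
\begin{equation}
u-\bar u=Pu+O_4(\ep^2),\qquad v-\bar v=Pv+O_3(\ep^2).
\label{TT}
\end{equation}

\subsection{Homogeneous modes:}

In harmonic coordinates an integration by parts gives
\[
\langle R\rangle=\langle g^{ij}\Gamma^k_{il}\Gamma^l_{jk}\rangle
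=\int\left(-\tfrac14|\pa h|^2+\tfrac12|\dv h|^2\right)dx+O(\ep^3).
\]
By Eq.~\eqref{div} this is at most $O(\ep^3)$. The average of the first
constraint now yields
\begin{equation}
\langle S\rangle\le6W+O(\ep^3),\qquad |\bar v|\le\sqrt{6W}+O(\ep^{3/2}).
\label{mean}
\end{equation}
It is important that the leading terms carry no power of $M$. From
Eq.~\eqref{Xbound} we have $\gamma'=2\bar\Sigma+O(\ep^2+J)$. Eqs.~\eqref{basic},
\eqref{log} and \eqref{mean} then give $\int|\gamma'|d\eta\le2\sqrt6\ln M+C$.
Since $2\sqrt6<5$, we conclude that
\begin{equation}
M^{-5}\delta\le\gamma\le M^5\delta ,
\label{gamma}
\end{equation}
which improves the first bound in Eq.~\eqref{boot}.

\subsection{Tensor modes and the scalar field:}

We lower the index in Eq.~\eqref{ev2} and insert Eqs.~\eqref{nbound} and
\eqref{Xbound}. The evolution equations take the form
\begin{align}
u'&=X\cdot\pa u+Nv+(\tfrac12\mathcal L_X\gamma,0)+{\rm const}+O_4(\ep^3+J),
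\label{u}\\
v'&=X\cdot\pa v+Ng^{kl}\pa_k\pa_lu-2\cH v+(\pa\pa n+U*U,0)+{\rm const}
+O_3(\ep^3+\ep J).\label{v}
\end{align}
Here ``const'' is independent of $x$, and $*$ denotes a linear combination,
with numerical coefficients, of contractions with $\gamma$. The term $U*U$
consists of $\Sigma*\Sigma$, $\pa h*\pa h$ and $\pa\phi*\pa\phi$. We define
\[
F=\int|\pa^3v|^2dx,\qquad
E=F+\int g^{kl}\,\pa_k\pa^3u\cdot\pa_l\pa^3u\,dx ,
\]
where $\pa^3$ is the tensor of all third derivatives, and the indices not shown
are contracted with $\gamma$. Apart from the friction term $-4\cH F$ and the
remainders, the contributions to $E'$ are the following.
\begin{enumerate}
\item The transport terms give $O(\ep^2\|X\|_5)$ after an integration by parts.
\item In the terms $Nv$ and $Ng^{kl}\pa_k\pa_lu$ the highest derivatives cancel
after an integration by parts. What is left is $O(\ep^4)$ if a derivative falls
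on $N$. Otherwise a derivative falls on $g^{kl}$ and we get a term cubic in
$U$. The term $U*U$ also gives cubic terms.
\item In the terms $\pa\pa n$ and $\mathcal L_X\gamma$ we replace $g^{kl}$ by
$\gamma^{kl}$, at a cost $O(\ep^2\|X\|_5)$, and integrate by parts. They are
then $O(\|\dv\Sigma\|_2\|n\|_5)$ and $O(\|\dv h\|_3\|X\|_5)$. By
Eq.~\eqref{div} both are $O(\ep^4+\ep^2J)$.
\item The time derivatives of $g^{kl}$ and $\gamma$ give integrals of
$\Sigma*\pa^3U*\pa^3U$ and $\bar\Sigma*\pa^3U*\pa^3U$, up to
$O(\ep^4+\ep^2J)$.
\end{enumerate}
In the cubic terms we replace $N$ by $1$ and undifferentiated factors of $g$ by
$\gamma$, at a cost $O(\ep^4)$. We then write $U=(\bar v,0)+\tilde U$. The terms
which contain a homogeneous mode are integrals of $\bar v*\pa^3U*\pa^3U$, and
are bounded by $C|\bar v|E$. This is a pointwise algebraic inequality between
$\gamma$-norms, so its constant is independent of $\gamma$ and of $A$. Using
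Eq.~\eqref{mean} we arrive at
\begin{gather}
E'+4\cH F\le C_1\sqrt W\,E+\cC+O(\ep^{7/2}+\ep J),\label{energy}\\
\cC=\sum_{j=0}^3\int\pa^j\tilde U*\pa^{3-j}\tilde U*\pa^3\tilde U\,dx ,
\label{cubic}
\end{gather}
where $C_1$ is a number independent of $A$. Each term of $\cC$ is even under
$(\phi,\Pi)\to(-\phi,-\Pi)$.

\subsection{Three wave interactions:}

The direct bound $\cC=O(\ep^3)$ is too weak over a time $M/\ep$. We shall prove
that
\begin{equation}
\int_0^\eta\cC\,d\eta=O(\ep^{11/5}).
\label{claim}
\end{equation}
By Eq.~\eqref{basic} the period in which $aH_0\ge1$ lasts for a conformal time
at most $1$, and so contributes $O(\ep^3)$. In the rest of this subsection we
may therefore assume $aH_0\le1$. Then $\cH\le2$, $J=O(\ep^2)$ and
$g'=O_3(\ep)$.

We first introduce a complex wave amplitude, using a simple form of Bony's
paradifferential operators \cite{Bony}. Wave vectors lie in $2\pi\mathbb Z^3$.
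Their $\gamma$-length $|\xi|$ and Euclidean length $|\xi|_e$ agree up to a
factor $M^3$. Let $q(x,\xi)$ be positively homogeneous of degree $m$ in $\xi$,
with Fourier coefficients $\hat q(\zeta,\xi)$ in $x$. We put
\[
T_qf=\sum_{\xi\ne0}\ \sum_{|\zeta|_e\le|\xi|_e/4}
\hat q(\zeta,\xi)\hat f(\xi)e^{i(\xi+\zeta)\cdot x},\qquad
[q]=\sum_\zeta(1+|\zeta|_e)\|\hat q(\zeta,\cdot)\|_{C^1(S^2)} .
\]
By the Cauchy--Schwarz and Sobolev inequalities, $[q]$ is controlled by the
norms $\|\pa_\xi^jq(\cdot,\xi)\|_3$ with $j\le3$ and $|\xi|_e=1$. For
$s=3,4$ we have
\begin{equation}
\begin{gathered}
\|T_qf\|_s\le C[q]\,\|f\|_{s+m},\qquad
\|wf-T_wf\|_s\le C\|w\|_s\|f\|_2,\\
\|(T_qT_{\tilde q}-T_{q\tilde q})f\|_s\le
C[q][\tilde q]\,\|f\|_{s+m+\tilde m-1},
\end{gathered}
\label{para}
\end{equation}
where $w$ is a function of $x$. The first bound is Young's inequality, since
$\xi$ and $\xi+\zeta$ have comparable lengths. In the second, only $\xi=0$ and
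$|\zeta|_e>|\xi|_e/4$ occur, and $\sum|\hat f|\le C\|f\|_2$. For the third we
compare the coefficients of
$\hat f(\xi)e^{i(\xi+\zeta+\tilde\zeta)\cdot x}$. If
$|\zeta|_e+|\tilde\zeta|_e\le|\xi|_e/8$, all the cutoffs are satisfied, and
$\hat q(\zeta,\xi+\tilde\zeta)-\hat q(\zeta,\xi)$ gains a factor
$|\tilde\zeta|_e/|\xi|_e$. Otherwise we may insert the factor
$8(|\zeta|_e+|\tilde\zeta|_e)/|\xi|_e\ge1$. In both cases Young's inequality
applies again.

Let $\varrho=(g^{kl}\xi_k\xi_l)^{1/2}$, and define
\[
z=v-\bar v+iT_\varrho u=O_3(\ep),\qquad p=N\varrho+X\cdot\xi-|\xi| .
\]
The symbol $p$ is a real scalar and $[p]=O(\ep)$. The second bound in
Eq.~\eqref{para}, with $w=n$, $X$ and $Ng^{kl}-\gamma^{kl}$, turns
Eqs.~\eqref{u} and \eqref{v} into
\[
u'=iT_{X\cdot\xi}u+T_Nv+O_4(\ep^2),\qquad
v'=iT_{X\cdot\xi}v-T_{N\varrho^2}u+O_3(\ep^2+\cH\ep),
\]
modulo constants. Each symbol here is an $x$-independent one plus a symbol with
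$[\,\cdot\,]=O(\ep)$, and $x$-independent symbols compose exactly. The errors
in composing these operators are therefore $O_3(\ep^2)$. So is $T_{\varrho'}u$.
Hence
\begin{equation}
z'=iT_{|\xi|}z+iT_pz+O_3(\ep^2+\cH\ep).
\label{z}
\end{equation}

Let $z^+=z$ and let $z^-$ be its complex conjugate. By Eqs.~\eqref{TT} and
\eqref{para}, $\tilde U$ differs by $O_3(\ep^2)$ from the function with Fourier
coefficients
\[
\frac12\sum_{\sigma=\pm}\big(P_\omega\hat z^\sigma(\xi),\
\sigma\,\omega\otimes P_\omega\hat z^\sigma(\xi)\big),
\qquad \omega=\xi/|\xi| ,
\]
where $\hat z^\sigma$ denotes the Fourier coefficients of $z^\sigma$. Thus
$\cC=I(c)+O(\ep^4)$, with
\[
I(c)=\sum_{\sigma_j=\pm}\ \sum_{\xi_1+\xi_2+\xi_3=0}
c_\sigma(\xi_1,\xi_2,\xi_3)
\big[\hat z^{\sigma_1}(\xi_1),\hat z^{\sigma_2}(\xi_2),
\hat z^{\sigma_3}(\xi_3)\big].
\]
All $\xi_j$ are nonzero. The trilinear form $c_\sigma$ is a finite sum of
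terms. Each is a product of six of the lengths $r_j=|\xi_j|$ with a contraction
of the three projected amplitudes and the directions $\omega_j$. In a
$\gamma$-orthonormal frame this contraction is a fixed smooth function of the
$\omega_j$. The frequency of the interaction is $\Omega=\sum_j\sigma_jr_j$. Our
estimates are symmetric in the labels, so in proving them we assume
$r_1\le r_2\le r_3$. We shall sum them by means of
\begin{equation}
\sum_{\xi_1+\xi_2+\xi_3=-\zeta}r_1r_2^3r_3^3\prod_j|\hat f_j(\xi_j)|
=O\Big(\prod_j\|f_j\|_3\Big).
\label{sum}
\end{equation}
This holds uniformly in $\zeta$, by the Cauchy--Schwarz inequality and
$\sum|\xi|_e|\hat f(\xi)|\le C\|f\|_3$. Note also that $1/r_1=O(1)$, because
the perturbation is periodic.

The main observation is that each contraction vanishes when the three directions
lie on one line. In that case it is invariant under a rotation of the
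amplitudes by $\pi/2$ about this line. The rotation changes the sign of a
transverse traceless tensor and leaves a scalar unchanged. The contraction is
also invariant under $\phi\to-\phi$. The two operations together change the
sign of all three amplitudes, and a trilinear form with this invariance is
zero.

The vector $-\omega_3$ lies on the arc between $\omega_1$ and $\omega_2$. Each
contraction is therefore bounded by $C|\omega_1-\omega_2|$. On the other hand,
for every choice of signs,
\[
|\Omega|\ge r_1+r_2-r_3=\frac{r_1r_2|\omega_1-\omega_2|^2}{r_1+r_2+r_3}
\ge\frac{r_1}{4}|\omega_1-\omega_2|^2 .
\]
Hence $c=O(r_3^6\min(1,|\Omega|^{1/2}))$. For $0<\mu<1$ we define
\begin{equation}
b=\frac{c}{\mu-i\Omega}=O(\mu^{-1/2}r_3^6),\qquad
B=I(b)=O(\mu^{-1/2}\ep^3),
\label{b}
\end{equation}
where we have used $r_3\le2r_2$ and Eq.~\eqref{sum}. We now compute $B'$. The
first term of Eq.~\eqref{z} gives $I(i\Omega b)=\mu B-I(c)$. The last term
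gives $O(\mu^{-1/2}(\ep^4+\cH\ep^3))$. Two contributions remain, and each
appears to lose a derivative.

One comes from the dependence of $b$ on $\gamma(\eta)$. We have
$c'=O(\ep r_3^6)$. If $\sigma_2=\sigma_3$, then $|\Omega|\ge r_3$ and
$\Omega'=O(\ep|\Omega|)$. If $\sigma_2=-\sigma_3$, then $\Omega'=O(\ep r_1)$,
because $|\xi|'$ is an even function of $\xi$ with Lipschitz constant $O(\ep)$.
In both cases $b'=O(\ep\mu^{-2}r_1r_3^6)$, and so $I(b')=O(\mu^{-2}\ep^4)$.

The other comes from $iT_pz$. It is a sum over $\xi_1+\xi_2+\xi_3+\zeta=0$, in
which the three amplitudes $\hat z^{\sigma_j}(\xi_j)$ are inserted in the form
\[
d=i\sum_{j=1}^3\theta_j\,\sigma_j\,\hat p(\zeta,\sigma_j\xi_j)\,
b_\sigma(\ldots,\xi_j+\zeta,\ldots).
\]
Here $\theta_j=1$ if $|\zeta|_e\le|\xi_j|_e/4$, and $\theta_j=0$ otherwise. Let
$p_\zeta=\|\hat p(\zeta,\cdot)\|_{C^1(S^2)}$. We claim that
\begin{equation}
d=O\big(\mu^{-2}(1+|\zeta|)\,p_\zeta\,r_1r_2^3r_3^3\big).
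\label{d}
\end{equation}
If $d\ne0$, the cutoffs imply $r_3=O(r_2)$. The $j$th term is
$O(\mu^{-1}p_\zeta r_jr_3^6)$. This proves the claim for $j=1$, and for all $j$
if $r_1+|\zeta|\ge M^{-7}r_3$. Otherwise $\theta_2=\theta_3=1$. If now
$\sigma_2=\sigma_3$, then $|\Omega|\ge r_3$ in the terms $j=2,3$. Thus
$b=O(r_3^5)$ there, and the claim follows. If $\sigma_2=-\sigma_3$, we put
$G(y)=b_\sigma(\xi_1,-y-\xi_1,y)$. The terms $j=2,3$ add up to
\[
i\sigma_3\Big[\hat p(\zeta,\sigma_3\xi_3)\,G(\xi_3+\zeta)
-\hat p\big(\zeta,\sigma_3(\xi_3+\xi_1+\zeta)\big)\,G(\xi_3)\Big].
\]
The two values of $\hat p$ differ by $O(p_\zeta(r_1+|\zeta|))$. On the segment
from $\xi_3$ to $\xi_3+\zeta$ we have $\nabla_yc=O(r_3^5)$ and
$\nabla_y\Omega=\sigma_3\nabla_y(|y|-|y+\xi_1|)=O(r_1/r_3)$. Hence
$\nabla G=O(\mu^{-2}r_1r_3^5)$, and the mean value theorem gives Eq.~\eqref{d}.
By Eq.~\eqref{sum} and $[p]=O(\ep)$, this contribution is also
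$O(\mu^{-2}\ep^4)$.

Collecting all terms we find
\[
\cC=-B'+O\big(\mu^{1/2}\ep^3+\mu^{-2}\ep^4+\mu^{-1/2}\cH\ep^3\big).
\]
We choose $\mu=\ep^{2/5}$. Then $B=O(\ep^{14/5})$ and the error is
$O(\ep^{16/5}+\cH\ep^{14/5})$. The time interval has length $O(1/\ep)$, and
$\int\cH\,d\eta=\ln a\le\ln(1/H_0)$. This proves Eq.~\eqref{claim}.

\subsection{Global solution:}\label{global}

We integrate Eq.~\eqref{energy} and use Eqs.~\eqref{start}, \eqref{boot} and
\eqref{claim}. All the errors add up to $O(\ep^{11/5})$, which is less than
$\ep^2$ by our choice of $\kappa$. Gronwall's inequality and Eq.~\eqref{log}
then give
\[
E+4\int_0^\eta\cH F\,d\eta\le C\ep^2\exp\Big(C_1\int_0^\eta\sqrt W\,d\eta\Big)
\le CM^{C_1}\ep^2 .
\]
The tensors in $E$ have at most six indices. By Poincar\'e's inequality and
Eq.~\eqref{mean} we have $\|U\|_3^2\le CM^{36}(\ep^2+E)$. In the same way
$\|v\|_3^2\le CM^{36}(K+F)$. With Eq.~\eqref{basic} this gives
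\[
\|U\|_3^2+\int_0^\eta J\,d\eta\le CM^{C_1+36}\ep^2 .
\]
We take $A=C_1+37$. For large $M$ this bound and Eq.~\eqref{gamma} strictly
improve Eq.~\eqref{boot}, which holds at $\eta=0$. By continuity
Eq.~\eqref{boot} holds on the whole interval $[0,\eta_\infty)$ on which the
gauge exists. By Eq.~\eqref{basic}, $\eta_\infty\le1/H_0$.

Suppose that $a$ stays bounded on this interval, so that $\cH$ does too. Let
$E_m$ be the energy with $\pa^m$ in place of $\pa^3$, where $m\ge4$. The lapse
and shift equations and the Moser product estimates bound
$\|n\|_{m+2}+\|X\|_{m+2}$ linearly in $1+\|U\|_m$. Since $U$ is bounded in
$C^1$, the usual energy estimate for Eqs.~\eqref{ev1}--\eqref{ev3} gives
$E_m'\le C_m(1+E_m)$, with $C_m$ depending on the solution. All the fields
therefore extend smoothly to $\eta_\infty$. By local existence and uniqueness
for the data there, this last slice lies in the maximal development. But we
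have seen that the gauge can then be continued, which is a contradiction. Hence
$a\to\infty$ as $\eta\to\eta_\infty$.

\subsection{Late time behavior:}\label{late}

By Eqs.~\eqref{ev1}, \eqref{boot} and \eqref{Xbound}, the norms $\|g'\|_3$ and
$\|\phi'\|_3$ are integrable in time. Since $\|g\|_4$ and $\|\phi\|_4$ are
bounded, $g$ and $\phi$ converge in $C^2$ to limits $g_\infty$ and
$\phi_\infty$. These differ from their means by $O_4(\ep)$. By
Eq.~\eqref{frame}, $\chi$ stays bounded away from zero and infinity and
converges to a function $\chi_\infty>0$.

Let $C'$ denote constants which depend on the solution. Eqs.~\eqref{ev2} and
\eqref{ev3} give $\cD S\le-3\cH S+C'\sqrt S$. We integrate this along the
normals to the slices, using $d\eta\le da/(H_0a^2)$, and find
$\sqrt S\le C'/a$. The lapse equation then gives $|N-1|\le C'/a^2$. Thus, in an
orthonormal frame adapted to the slices, the second fundamental form differs
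from $H_0\delta_{ij}$ by at most $C'/a^2$. Its spatial derivative and the
curvature of the slices are also at most $C'/a^2$. The Gauss and Codazzi
equations and Eq.~\eqref{eom} show that the Riemann tensor of $\bg$ is within
$C'/a^2$ of that of de Sitter space. The first and second covariant derivatives
of $\phi$ are at most $C'/a$, where the second normal derivative is obtained
from the wave equation. By Eq.~\eqref{frame}, the Riemann tensor of $\hat\bg$
tends to that of constant curvature
$H_0^2\chi_\infty^2/\chi_0^2=\lambda\chi_\infty^2/3\beta$.

Next we consider a future directed causal geodesic of either $\bg$ or
$\hat\bg$. Let $L$ and $k$ be the lapse and the second fundamental form in that
metric. Let $e$ and $w$ be the normal and tangential parts of the tangent
vector, so that $w$ has length at most $e$. The geodesic equation gives
\[
\frac{d\ln e}{d\eta}=-\frac{L\,k(w,w)}{e^2}-\frac{w(L)}{e}\le C' ,
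\]
because the term containing $H$ is negative and all the others are bounded.
Hence $e$ is bounded. The affine length $\int L\,d\eta/e$ is then at least a
positive multiple of $\int a\,d\eta=\int da/(aH)$, which is infinite since $H$
is bounded. Every point in the future of the slice $\eta=0$ is joined to it by
a timelike geodesic. Our coordinates therefore cover this entire future.

Finally we estimate the change in $\chi$. The flux of $\nabla\phi$ through a
slice is the conserved charge of scale invariance, up to normalization. Thus
$Q=a^2\langle\Pi\rangle$ is constant, and $Q=\bar\pi_0+O(\ep^2)$. From
Eqs.~\eqref{ev1} and \eqref{mean}, and $\ep^3=M^2\ep H_0^2$, we have
\[
\bar\phi'=\frac{Q}{a^2}+O(\ep^2+\ep J),\qquad
\cH^2\ge(1-O(\ep))\Big(a^2H_0^2+\frac{Q^2}{6a^4}\Big).
\]
It follows that
\[
|\phi_\infty|\le\int_1^\infty\frac{|Q|\,a^{-4}\,da}{\sqrt{H_0^2+Q^2/(6a^6)}}
+O(\ep)=\sqrt{\frac23}\,\arsinh\frac{|\bar\pi_0|}{\sqrt6\,H_0}+O(\ep).
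\]
Every $O(\ep)$ is smaller than $H_0^{1/2}$. We have thus proved the following.

\medskip
\noindent{\bf Theorem.} {\it There are absolute constants $\kappa>0$ and
$H_*>0$ such that, for all $\beta,\lambda>0$ and $0<H_0\le H_*$, the maximal
development of any smooth solution of the constraints which satisfies
Eq.~\eqref{data} has the following properties.
\begin{enumerate}
\item It is future timelike and null geodesically complete, both for $\hat\bg$
and for $\bg$.
\item To the future of a Cauchy surface it has the form \eqref{metric}, with
$a\to\infty$, $H\to H_0$ and $N\to1$. The fields $g$ and $\phi$ converge in
$C^2$. Their limits are within $H_0^{1/2}$ in $C^2$ of a flat metric and of a
constant, respectively.
\item The field $\chi$ converges to $\chi_\infty(x)>0$. In orthonormal frames
adapted to the slices, the Riemann tensor of $\hat\bg$ converges uniformly to
that of de Sitter space with squared Hubble parameter
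$\lambda\chi_\infty^2/3\beta$.
\item The final value of the field satisfies
\begin{equation}
\Big|\ln\frac{\chi_\infty}{\chi_0}\Big|\le\sqrt{\frac{\beta}{9\beta+6}}\;
\arsinh\frac{|\bar\pi_0|}{\sqrt6\,H_0}+H_0^{1/2}.
\label{shift}
\end{equation}
\end{enumerate}}

The first term in Eq.~\eqref{shift} cannot be improved, since the FRW solutions
with $\phi_0=0$ attain it. The period is restored by replacing $H_0$ with
$H_0\ell$ and measuring the data in units of $\ell$.

\section{Conclusion}

We have studied the full nonlinear evolution of periodic subhorizon
perturbations in a scale invariant model of gravity. The symmetry breaking de
Sitter state is reached from all expanding data of amplitude up to
$(H_0\ell)^{1-\kappa}$. This includes data with no continuous symmetry in which
the waves carry of order $(H_0\ell)^{-2\kappa}$ times the vacuum energy. The
scalar and vector modes of the metric remain of second order. The tensor modes
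and the scalar field may drive the expansion for many e-folds, but they never
form a singularity. The effective gravitational constant, which is proportional
to $1/\chi^2$, ends up almost uniform in space. If the mean of $\pi_0$
vanishes, its relative change tends to zero with $H_0\ell$, even though the
energy of the waves dominates by a diverging factor.

The exponent $\kappa$ given by our proof is small, and we have not tried to
optimize it or the number of derivatives in Eq.~\eqref{data}. Periodicity is
used in an essential way, since it separates the waves from the homogeneous
modes. Perturbations which are large on scales comparable to the Hubble radius
are not covered.

\end{document}
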